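# On the boundary layer of activated Euler fluids and a justification of their inviscid limit at no-slip walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** An activated Euler fluid is frictionless until its shear rate reaches a threshold $\delta$, and viscous beyond it. Such fluids were proposed as an alternative basis for boundary layer theory. We first determine the layer that they form at a no-slip wall when $\delta$ is large. We then justify this description for planar flows with smooth data, on every time interval on which the pressure gradient along the wall is favorable. Every finite-energy weak solution converges to the Euler flow at the exact rate $\delta^{-1/2}$ and agrees with a matched expansion to all orders. Outside the layer, its viscous stress is smaller than any power of $1/\delta$. No analyticity or symmetry is assumed, the initial velocity does not depend on $\delta$, and the viscosity after activation may vanish like $1/\delta$.

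## 1. Introduction

Prandtl [19] described the motion of a slightly viscous fluid along a wall as an Euler flow in the bulk, joined to a thin layer in which friction brings the fluid to rest. For the Navier–Stokes fluid this picture is hard to justify, even in the plane. Kato [12] showed that convergence to the Euler flow is equivalent to the vanishing of the dissipation near the wall, but no general way of checking this criterion is known. For unsteady flows, positive results are available for analytic data (Sammartino and Caflisch [20]), for data analytic near the wall (Maekawa [16], Kukavica, Vicol and Wang [13]), and for concave layers of Gevrey regularity (Gérard-Varet, Maekawa and Masmoudi [6]). In Sobolev spaces Prandtl's expansion is unstable (see [7, 9]). A favorable pressure gradient, that is, one that accelerates the outer flow, has a good effect on Prandtl's equations (see [18, 23]). It does not stabilize the Navier–Stokes layer at large Reynolds numbers, since even profiles that are stable for the Euler equations carry growing viscous waves (see [8]).

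Convergence at a no-slip wall for data of finite smoothness is known for some other models. These include anisotropic viscosities (see [17, 4]), and the Euler-$\alpha$ and second-grade equations (see [14, 15]), in which the kinetic energy is modified. For power-law fluids the boundary layer equations themselves have been studied (see [18, 24]).

Blechta, Málek and Rajagopal [2] suggested building Prandtl's dichotomy into the constitutive relation. Their *activated Euler fluid* is isotropic and purely viscous, and it has no viscous stress below a critical shear rate $\delta$. They constructed weak solutions and put the model forward as a new approach to boundary layers. Gazca-Orozco, Málek and Rajagopal [5] supported this proposal by computing flows past an airfoil. Bulíček and Málek [3] proved well-posedness for a periodic variant with bounded shear rate. To our knowledge, there has been no theorem saying that these fluids form a boundary layer, or that their flows approach Euler flows at a no-slip wall as $\delta\to\infty$.

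In this paper we prove both statements for planar flows under a favorable pressure gradient. The result covers all the constitutive relations analyzed in [2], curved walls, and every weak solution with the energy inequality. For the standard pressure-driven channel flow it holds on arbitrarily long time intervals, for an open set of smooth initial velocities.

The proof rests on a rigidity property of the layer. The shear rate there stays just above $\delta$. A disturbance that increases the shear meets the full viscosity of the activated fluid. A disturbance that decreases it must first remove the small stress created by the pressure gradient. Thus one component of its rate of strain is controlled. In two dimensions this component, together with the no-slip condition, controls the transfer of energy from the layer to the disturbance. The relevant Hardy inequality has exactly the weight that the stress provides.

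The general scheme is classical: a relative energy inequality as in [21, 12], combined with an approximate solution of high order as in [7]. Our integration along a principal direction of strain is akin to the use of Geiringer's equations in plane plasticity (see [10]).

Section 2 describes the layer, and Section 3 contains the theorem and its proof. Auxiliary results are proved in the appendices.

## 2. Boundary layers in activated Euler fluids

Let $\Omega$ be a bounded connected open set with smooth boundary, either in $\mathbb R^2$ or in the cylinder $(\mathbb R/L\mathbb Z)\times\mathbb R$. The second case includes periodic channels with curved walls. With $Q=(0,T)\times\Omega$, we consider

$$
\operatorname{div}\mathbf v=0,\qquad 
\partial_t\mathbf v+\operatorname{div}(\mathbf v\otimes\mathbf v)-\operatorname{div}\mathbb S=-\nabla p+\mathbf b\quad\text{in }Q,\qquad 
\mathbf v=\mathbf 0\quad\text{on }(0,T)\times\partial\Omega. \tag{2.1}
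$$

### 2.1. Constitutive relations

Let $\mathbb D\mathbf v$ be the symmetric part of $\nabla\mathbf v$, and let $|\cdot|$ be the Frobenius norm. The fluids of [2] are given by

$$
\mathbb S=\sigma(|\mathbb D\mathbf v|)\frac{\mathbb D\mathbf v}{|\mathbb D\mathbf v|},\qquad \sigma(d)=2\nu\,(d-\delta)^+\,\mathcal S(d), \tag{2.2}
$$

where $\nu,\delta>0$ and $\mathcal S(d)$ is one of

$$
1,\qquad (d/d_*)^{r-2},\qquad \bigl(A_*+(d/d_*)^2\bigr)^{\frac{r-2}2},\qquad 1+A_*(d/d_*)^{r-2}. \tag{2.3}
$$

Here $d_*,A_*>0$. The first choice is the *Euler/Navier–Stokes fluid*, for which we put $r=2$. The next two are *Euler/power-law fluids*, with $r>1$. The last is the *Euler/Ladyzhenskaya fluid*, with $r>2$. We set

$$
\epsilon=\frac1{\sqrt2\,\delta},\qquad \Lambda=\delta\min_{\delta\le d\le2\delta}\sigma'(d),\qquad q=\min\{r,2\}, \tag{2.4}
$$

with the right derivative at $d=\delta$. For the Euler/Navier–Stokes fluid, $\Lambda=2\nu\delta$. In all cases $\Lambda$ is comparable to $\nu\delta\,\mathcal S(\delta)$. We use only the following properties, verified in Appendix B, whose constants depend on $r$ but on no other parameter.

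- **(σ1)** The function $\sigma$ is continuous and nondecreasing, vanishes on $[0,\delta]$, and satisfies $\Lambda/\delta\le\sigma'\le C\Lambda/\delta$ on $[\delta,2\delta]$.
- **(σ2)** For $d\ge2\delta$ we have $\sigma(d)\ge\Lambda$ and $\sigma(d)\ge\frac12\Lambda(d/\delta)^{q-1}$.
- **(σ3)** There is a smooth function $\Gamma$ on $[0,1]$ such that $\sigma\bigl(\delta(1+\Gamma(x))\bigr)=\Lambda x$, $0\le\Gamma(x)\le x$, and $|\Gamma^{(k)}|\le C_k$ for all $k$.

### 2.2. The outer flow and favorable pressure gradients

Let $\mathbf b$ be smooth on $[0,T]\times\overline\Omega$. Let $\mathbf v_0$ be smooth on $\overline\Omega$, solenoidal, and zero on $\partial\Omega$. The Euler problem

$$
\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u+\nabla p^E=\mathbf b,\qquad \operatorname{div}\mathbf u=0,\qquad \mathbf u\cdot\mathbf n=0\ \text{ on }\partial\Omega,\qquad \mathbf u(0)=\mathbf v_0 \tag{2.5}
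$$

has a smooth solution on $[0,T]\times\overline\Omega$ (see [11, 22]). Throughout, $\mathbf n$ is the *inner* unit normal, $\boldsymbol\tau$ is a unit tangent, and $s$ is the corresponding arc length. On the wall we define the slip velocity and the acceleration of the outer flow by

$$
U=\mathbf u\cdot\boldsymbol\tau,\qquad a=(\mathbf b-\nabla p^E)\cdot\boldsymbol\tau=\partial_tU+U\partial_sU .
$$

Our assumption on the flow is

$$
a\neq0\quad\text{everywhere on }[0,T]\times\partial\Omega. \tag{F}
$$

We orient each component of $\partial\Omega$ so that $a>0$, and put $a_*=\min a$ and $U_*=\max U$. Since $U(0)=0$, integration along particle paths on the wall gives $U\ge a_*t$. Thus (F) says that the effective pressure gradient $\nabla p^E-\mathbf b$ is strictly favorable.

*Pressure-driven flow in a channel.* Let $\Omega=(\mathbb R/L\mathbb Z)\times(-1,1)$ and $\mathbf b=G\mathbf e_1$ with $G>0$. If $(\tilde{\mathbf u},\tilde p)$ is the unforced Euler flow starting from $\mathbf v_0$, then

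$$
\mathbf u(t,x)=Gt\,\mathbf e_1+\tilde{\mathbf u}\bigl(t,x-\tfrac12Gt^2\mathbf e_1\bigr),
$$

and $a\ge G-\|\nabla\tilde p\|_\infty$. Conservation of energy and transport of vorticity give $\|\tilde{\mathbf u}(t)\|_{W^{1,8}}\le C\|\mathbf v_0\|_{C^1}$ for all $t$. Moreover $-\Delta\tilde p=\operatorname{tr}\bigl((\nabla\tilde{\mathbf u})^2\bigr)$, with zero Neumann data. The $W^{2,4}$ estimate therefore yields $\|\nabla\tilde p\|_\infty\le C_L\|\mathbf v_0\|_{C^1}^2$. Hence (F) holds **for every $T$** as soon as $G>C_L\|\mathbf v_0\|_{C^1}^2$.

*Spin-up of a container.* Let a simply connected container, with the fluid initially at rest, rotate with constant angular acceleration. In the rotating frame the Coriolis and centrifugal forces are gradients, so that after normalization $\mathbf b=x^\perp$. Then $\mathbf u=t\nabla^\perp\phi$, where $\Delta\phi=2$ and $\phi=0$ on $\partial\Omega$. By Hopf's lemma, $V=|\nabla\phi|$ is positive on the wall. Since $a=V(1+t^2\partial_sV)$, condition (F) holds whenever $T^2\max(-\partial_sV)<1$.

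### 2.3. The layer at leading order

The following formal description motivates the theorem. Let $y$ be the distance to the wall. For large $\delta$ the fluid passes from rest to the velocity $U$ at the critical shear rate, which corresponds to $\partial_y(\mathbf v\cdot\boldsymbol\tau)=1/\epsilon$. The layer therefore has thickness $\epsilon U$, and in it $\mathbf v\approx(y/\epsilon)\boldsymbol\tau$. This profile involves no tangential acceleration. The shear stress must then balance the pressure gradient and vanish at the edge of the layer, so that

$$
\boldsymbol\tau\cdot\mathbb S\mathbf n\approx a\,(\epsilon U-y)^+ .
$$

This stress has the sign required by (2.2) exactly when $a\geq0$.

## 3. Mathematical analysis of the limit of large activation threshold

### 3.1. Function spaces and weak solutions

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $(\cdot,\cdot)$ for the scalar product of $L^2(\Omega)$. The spaces $L^2_{\mathbf n,\operatorname{div}}$ and $W^{1,r}_{0,\operatorname{div}}$ are the closures, in $L^2$ and $W^{1,r}$, of smooth compactly supported solenoidal fields.

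A *weak solution* of (2.1)–(2.2) is a weakly continuous map $\mathbf v:[0,T]\to L^2_{\mathbf n,\operatorname{div}}$ that belongs to $L^r(0,T;W^{1,r}_{0,\operatorname{div}})$ and satisfies, for all $t\in[0,T]$,

$$
(\mathbf v,\boldsymbol\varphi)\Big|_0^t=\int_0^t\!\!\int_\Omega\mathbf v\cdot\partial_t\boldsymbol\varphi+(\mathbf v\otimes\mathbf v-\mathbb S):\mathbb D\boldsymbol\varphi+\mathbf b\cdot\boldsymbol\varphi, \tag{3.1}
$$

$$
\tfrac12\|\mathbf v(t)\|_2^2+\int_0^t\!\!\int_\Omega\mathbb S:\mathbb D\mathbf v\le\tfrac12\|\mathbf v(0)\|_2^2+\int_0^t(\mathbf b,\mathbf v). \tag{3.2}
$$

Here $\mathbb S$ is given by (2.2), and $\boldsymbol\varphi$ is any Lipschitz solenoidal field on $\overline Q$ that vanishes on the wall. By density, one may equally use smooth test functions.

These are the planar counterparts of the solutions constructed in [2]. As noted there, that construction applies in dimension $d$ for $r>2d/(d+2)$, which in the plane means all $r>1$. We use neither the construction nor any uniqueness property.

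### 3.2. The main result

Near each component of the wall we use coordinates $x=\gamma(s)+y\,\mathbf n(s)$, $0\le y\le y_0$. Boundary quantities are extended independently of $y$. The expressions $(\cdot)^+$ below are understood to vanish outside this collar.

**Theorem 3.1.** *Let $\Omega,T,\mathbf v_0,\mathbf b$ be as in Section 2 and satisfy* (F). *Let $r>1$ and let $N\ge7$ be an integer. There are $\delta_0,c,C>0$, depending only on these data and on $r$ and $N$, such that the following holds for every fluid* (2.2)–(2.3) *with*

$$
\delta\ge\delta_0\qquad\text{and}\qquad\Lambda\ge2U_*^2. \tag{3.3}
$$

*There are a smooth function $h(t,s)\ge0$ and Lipschitz fields $\bar{\mathbf v},\bar{\mathbb S}$, given by matched expansions of order $N$ in $\epsilon$, such that, uniformly in $Q$,*

$$
\begin{gathered}
h=\epsilon U+O(\epsilon^2t),\qquad \bar{\mathbf v}=\mathbf u-\Bigl(U-\frac y\epsilon\Bigr)^{\!+}\boldsymbol\tau+O(\epsilon),\\
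\bar{\mathbb S}=a\,(h-y)^+\bigl(\boldsymbol\tau\otimes\mathbf n+\mathbf n\otimes\boldsymbol\tau+O(\epsilon)\bigr).
\end{gathered} \tag{3.4}
$$

*Let $\mathbf v$ be any weak solution with $\|\mathbf v(0)-\mathbf v_0\|_2\le c\,\delta^{-3}$. Put $\mathcal L=\{0<y<h\}\subset Q$ and $\mathcal R=\|\mathbf v(0)-\mathbf v_0\|_2^2+\delta^{-N}$. Then*

$$
\sup_{t\in[0,T]}\|\mathbf v(t)-\bar{\mathbf v}(t)\|_2^2+\delta\int_{Q\setminus\mathcal L}|\mathbb S|\le C\mathcal R, \tag{3.5}
$$

$$
\int_Q|\mathbb S-\bar{\mathbb S}|\le C\Bigl(\frac{\Lambda\mathcal R}\delta\Bigr)^{1/2}+\frac{C\mathcal R}\delta. \tag{3.6}
$$

**Remark 3.2.** If the other material parameters are fixed, then $\Lambda$ grows like $\delta^{r-1}$. In that case (3.3) only requires $\delta$ to be large, for every $r>1$. For the Euler/Navier–Stokes fluid the second condition reads $\nu\ge U_*^2/\delta$. It allows $\nu\to0$, provided the Reynolds number $\epsilon U_*^2/\nu$ *of the layer* does not exceed $1/\sqrt2$.

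**Corollary 3.3 (Inviscid limit).** *Assume* (F) *and* (3.3), *and let $\mathbf v(0)=\mathbf v_0$. Then, uniformly in $t\in[0,T]$,*

$$
\Bigl\|\mathbf v-\mathbf u+\Bigl(U-\frac y\epsilon\Bigr)^{\!+}\boldsymbol\tau\Bigr\|_2\le C\epsilon,\qquad 
\|\mathbf v-\mathbf u\|_2=\Bigl(\frac\epsilon3\int_{\partial\Omega}U^3\,ds\Bigr)^{1/2}+O(\epsilon).
$$

*If also $\Lambda\le\delta^m$ for some fixed $m$, then, for all sufficiently large $\delta$,*

$$
\int_Q\bigl|\mathbb S-a(\epsilon U-y)^+(\boldsymbol\tau\otimes\mathbf n+\mathbf n\otimes\boldsymbol\tau)\bigr|\le C_m\epsilon^3 .
$$

*Proof.* The first bound follows from (3.4) and (3.5). The second follows by integrating the square of the profile in $y$. For the last, take $N\geq m+7$ in (3.6), and note that by (3.4) the tensor $\bar{\mathbb S}$ differs from the stated profile by $O(\epsilon^2)$ on a strip of width $O(\epsilon)$. ∎

The stress profile itself has $L^1$ norm of order $\epsilon^2$, so the last estimate identifies the leading term.

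In the rest of this section, $C$ and the constants implicit in $O(\cdot)$ depend only on the quantities listed in Theorem 3.1. We enlarge $\delta_0$ finitely many times without comment.

### 3.3. Construction of the approximate flow

**Proposition 3.4.** *Under the assumptions of Theorem 3.1 there are a smooth function $h$, positive for $t>0$, and Lipschitz fields $\bar{\mathbf v},\bar p,\bar{\mathbb S}$ that satisfy* (3.4) *and have the following properties.*

**(a)** *The field $\bar{\mathbf v}$ is solenoidal, vanishes on the wall, and equals $\mathbf v_0$ at $t=0$. The defect*

$$
\mathbf f=\partial_t\bar{\mathbf v}+\bar{\mathbf v}\cdot\nabla\bar{\mathbf v}-\operatorname{div}\bar{\mathbb S}+\nabla\bar p-\mathbf b
$$

*satisfies $|\mathbf f|\le C\epsilon^N$ almost everywhere.*

**(b)** *Outside $\mathcal L$ we have $\bar{\mathbb S}=0$ and $|\nabla\bar{\mathbf v}|\le C$.*

**(c)** *In $\mathcal L$, the depth $\rho=h-y$ and the tensor $\mathbb E=\mathbb D\bar{\mathbf v}/|\mathbb D\bar{\mathbf v}|$ are smooth, and*

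$$
\nabla\rho=-\mathbf n+O(\epsilon),\qquad \mathbb E=\tfrac1{\sqrt2}(\boldsymbol\tau\otimes\mathbf n+\mathbf n\otimes\boldsymbol\tau)+O(\epsilon),\qquad|\nabla\mathbb E|\le C.
$$

**(d)** *In $\mathcal L$ we have $\bar{\mathbb S}=\bar\sigma\,\mathbb E$ with $a_*\rho\le\bar\sigma\le C\rho$. The shear rate $\bar d=\delta\bigl(1+\Gamma(\bar\sigma/\Lambda)\bigr)$, for which $\sigma(\bar d)=\bar\sigma$, satisfies*

$$
\bigl||\mathbb D\bar{\mathbf v}|-\bar d\,\bigr|\le C\epsilon^N .
$$

*Proof.* **Step 1. The equations in the layer.** Define the curvature $\kappa$ by $\partial_s\boldsymbol\tau=\kappa\mathbf n$, so that $\partial_s\mathbf n=-\kappa\boldsymbol\tau$, and put $J=1-\kappa y$. For any function $\psi$ on the collar, the field

$$
\operatorname{Curl}\psi=\psi_y\,\boldsymbol\tau-J^{-1}\psi_s\,\mathbf n
$$

is solenoidal. Fix a smooth cutoff $\chi(y)$ that equals one on $[0,y_0/2]$ and vanishes near $y_0$.

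Let $Y=y/\epsilon\in[0,U_*+1]$. Given functions $\Psi,\Sigma,P$ of $(t,s,Y)$, put

$$
\mathbf v^{\rm in}=\operatorname{Curl}(\epsilon\Psi)=\Psi_Y\boldsymbol\tau-\epsilon J^{-1}\Psi_s\mathbf n .
$$

Differentiation gives

$$
2\epsilon\,\mathbb D\mathbf v^{\rm in}=A\,(\boldsymbol\tau\otimes\mathbf n+\mathbf n\otimes\boldsymbol\tau)+B\,(\boldsymbol\tau\otimes\boldsymbol\tau-\mathbf n\otimes\mathbf n),
$$

$$
A=\Psi_{YY}+\epsilon J^{-1}\bigl(\kappa\Psi_Y-\epsilon(J^{-1}\Psi_s)_s\bigr),\qquad B=2\epsilon\,(J^{-1}\Psi_s)_Y .
$$

Thus $|\mathbb D\mathbf v^{\rm in}|=\delta R$, where $R=\sqrt{A^2+B^2}$. We set

$$
\mathbb S^{\rm in}=\sqrt2\,\epsilon\,\Sigma\,\frac{\mathbb D\mathbf v^{\rm in}}{|\mathbb D\mathbf v^{\rm in}|}.
$$

For $\Sigma\geq0$, the constitutive relation is satisfied if $R=1+\Gamma(\sqrt2\,\epsilon\Sigma/\Lambda)$. During the construction we replace $\Gamma$ by its Taylor polynomial of degree $N$ at zero. We treat its coefficients and $1/\Lambda$ as parameters independent of $\epsilon$. By (σ3) and (3.3), they range over a bounded set.

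We have $\nabla P=J^{-1}P_s\boldsymbol\tau+\epsilon^{-1}P_Y\mathbf n$, and

$$
\mathbf v^{\rm in}\cdot\nabla=J^{-1}(\Psi_Y\partial_s-\Psi_s\partial_Y),\qquad
\operatorname{div}\mathbb S^{\rm in}=\partial_Y(\epsilon^{-1}\mathbb S^{\rm in}\mathbf n)+J^{-1}(\partial_s\mathbb S^{\rm in})\boldsymbol\tau .
$$

If $\Psi_{YY}>\frac12$, then $\operatorname{div}\mathbb S^{\rm in}$ is smooth in $\epsilon$ near zero, and it equals $\Sigma_Y\boldsymbol\tau$ at $\epsilon=0$. The constitutive relation, the normal momentum balance multiplied by $\epsilon$, and the tangential momentum balance therefore take the form

$$
\Psi_{YY}=1+\epsilon\,\mathcal N_1,\qquad \Psi=\Psi_Y=0\ \text{ at }Y=0, \tag{3.7}
$$

$$
P_Y=\epsilon\,\mathcal N_2, \tag{3.8}
$$

$$
\Sigma_Y=\Psi_{Yt}+\Psi_Y\Psi_{Ys}-\Psi_s\Psi_{YY}+P_s-(\mathbf b\cdot\boldsymbol\tau)|_{y=0}+\epsilon\,\mathcal N_3. \tag{3.9}
$$

The $\mathcal N_i$ are smooth functions of $\epsilon,t,s,Y$, of the parameters, and of finitely many derivatives of $\Psi,\Sigma,P$.

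Outside the layer we seek an Euler flow $(\mathbf u^{\rm out},p^{\rm out})$, with $\mathbf u^{\rm out}=\operatorname{Curl}\psi$ in the collar. At the unknown edge $Y=H(t,s)$ we require, suppressing $(t,s)$,

$$
\epsilon\Psi(H)=\psi(\epsilon H),\qquad\Psi_Y(H)=\psi_y(\epsilon H),\qquad P(H)=p^{\rm out}(\epsilon H),\qquad\Sigma(H)=0. \tag{3.10}
$$

**Step 2. Solution in powers of $\epsilon$.** We expand each unknown in powers of $\epsilon$, with coefficients $\mathbf u_k,p_k,\psi_k,\Psi_k,\Sigma_k,P_k,H_k$. At order zero all the equations are satisfied by

$$
\begin{gathered}
\mathbf u_0=\mathbf u,\qquad p_0=p^E,\qquad \psi_0=\int_0^y\mathbf u\cdot\boldsymbol\tau\,dy',\\
\Psi_0=\tfrac12Y^2,\qquad H_0=U,\qquad P_0=p^E|_{y=0},\qquad\Sigma_0=a\,(U-Y).
\end{gathered}
$$

Because $\mathbf v_0$ vanishes on the wall, $H_0=0$ at $t=0$, and $\psi_0=\partial_y\psi_0=0$ at $t=y=0$.

Let $1\le k\le N$. Suppose that the coefficients of index $j<k$ have been found and are smooth. Suppose also that, at $t=0$, all these $H_j$ vanish, and so do $\mathbf u_j$ and $\psi_j$ for $j\ge1$. We compare the coefficients of $\epsilon^k$ in the following order.

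1. Equation (3.7) determines $\Psi_k$ by two integrations in $Y$.

2. The first condition in (3.10) reads $\psi_k|_{y=0}=\beta_k$, where $\beta_k$ involves only coefficients of index less than $k$. For example, $\beta_1=-U^2/2$. At $t=0$ we have $H=O(\epsilon^k)$. Hence $\epsilon\Psi(H)$ and $\psi(\epsilon H)-\psi(0)$ are both $O(\epsilon^{k+1})$ there, and $\beta_k=0$ at $t=0$.

3. Lemma A.1 provides a smooth solenoidal field $\mathbf u_k$ and a pressure $p_k$ with
$$
\partial_t\mathbf u_k+\mathbf u\cdot\nabla\mathbf u_k+\mathbf u_k\cdot\nabla\mathbf u+\nabla p_k=-\sum_{0<j<k}\mathbf u_j\cdot\nabla\mathbf u_{k-j},
$$
such that $\mathbf u_k\cdot\mathbf n=-\partial_s\beta_k$ on the wall and $\mathbf u_k(0)=\mathbf 0$. Put $\psi_k=\beta_k+\int_0^y\mathbf u_k\cdot\boldsymbol\tau\,dy'$. Then $\operatorname{Curl}\psi_k=\mathbf u_k$ in the collar, and $\psi_k=0$ at $t=0$.

4. In the second condition in (3.10), $H_k$ occurs only through the term $(\partial_Y^2\Psi_0)H_k=H_k$. This determines $H_k$. At $t=0$ the left-hand side of that condition is $\epsilon^kH_k+O(\epsilon^{k+1})$, and the right-hand side is $O(\epsilon^{k+1})$. Thus $H_k=0$ at $t=0$.

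5. Equation (3.8) determines $\partial_YP_k$, and the third condition in (3.10) determines $P_k$ at $Y=U$.

6. Equation (3.9) determines $\partial_Y\Sigma_k$, and the last condition in (3.10) determines $\Sigma_k$ at $Y=U$.

This completes the induction. No operation divides by $U$ or by $H$. All coefficients are therefore smooth up to $t=0$, and their derivatives are bounded uniformly in the parameters.

**Step 3. Gluing.** Denote the partial sums up to order $N$ by a superscript $N$, and put $h=\epsilon H^N$. Since every $H_k$ vanishes at $t=0$, we have $|H^N-U|\le C\epsilon t$. As $U\ge a_*t$, it follows that $0<H^N\le U_*+1$ for $t>0$.

By Taylor's theorem in $\epsilon$, the partial sums satisfy the outer Euler equations and (3.7)–(3.10) up to errors that are $O(\epsilon^{N+1})$, together with their derivatives in the respective variables. In particular, this bound holds for

$$
\begin{aligned}
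m_0&=\epsilon\Psi^N(H^N)-\psi^N(h), & m_1&=\Psi^N_Y(H^N)-\psi^N_y(h),\\
m_2&=p^N(h)-P^N(H^N), & m_3&=\Sigma^N(H^N).
\end{aligned}
$$

In $\mathcal L$ we let $\bar{\mathbf v},\bar p,\bar{\mathbb S}$ be the inner fields of Step 1, built from $\Psi^N$, $P^N+m_2$ and $\Sigma^N-m_3$. Outside $\mathcal L$ we set

$$
\bar{\mathbf v}=\mathbf u^N+\operatorname{Curl}\bigl(\chi\,(m_0+m_1(y-h))\bigr),\qquad\bar p=p^N,\qquad\bar{\mathbb S}=0 .
$$

On the curve $y=h$ the two stream functions agree, and so do their $y$-derivatives. Hence their gradients agree. The pressure and the stress are also continuous there. Thus $\bar{\mathbf v},\bar p,\bar{\mathbb S}$ are Lipschitz, and $\mathbf f$ has no singular part on this curve. At $t=0$ we have $h=m_0=m_1=0$, so $\bar{\mathbf v}(0)=\mathbf v_0$. The bound on $\mathbf f$ loses one power of $\epsilon$, because the normal balance was multiplied by $\epsilon$ in (3.8). This proves (a) and (b).

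In $\mathcal L$ we have $\partial_sh=O(\epsilon)$. Moreover, $A-1$ and $B$ are $\epsilon$ times smooth functions of $(t,s,Y)$ with bounded derivatives. This gives (c).

Finally, $\partial_Y\Sigma^N=-a+O(\epsilon)$, so that

$$
\bar\sigma=\sqrt2\,\epsilon\,(\Sigma^N-m_3)=\sqrt2\,\bigl(a+O(\epsilon)\bigr)\rho .
$$

In particular $0\le\bar\sigma/\Lambda\le C\epsilon$. Returning from the Taylor polynomial to $\Gamma$ thus causes an error $O(\epsilon^{N+1})$, and $R=1+\Gamma(\bar\sigma/\Lambda)+O(\epsilon^{N+1})$. Multiplying by $\delta$ proves (d). The formulas (3.4) follow from the terms of order zero. ∎

### 3.4. Stability of the layer

*Proof of Theorem 3.1.* Put $\mathbf w=\mathbf v-\bar{\mathbf v}$. By Proposition 3.4, (σ3) and (3.3), we may assume that $|\mathbb D\bar{\mathbf v}|\le\delta/2$ outside $\mathcal L$, and that in $\mathcal L$

$$
\bar\sigma\le\tfrac12\Lambda,\qquad\delta\le\bar d\le\tfrac32\delta,\qquad|\mathbb D\bar{\mathbf v}|\le\delta+C\le2\delta. \tag{3.11}
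$$

**Step 1. The relative energy inequality.** Take $\boldsymbol\varphi=\bar{\mathbf v}$ in (3.1) and subtract the result from (3.2). Then add the identity $\frac12\|\bar{\mathbf v}\|_2^2\big|_0^t=\int_0^t(\partial_t\bar{\mathbf v},\bar{\mathbf v})$. Since $(\mathbf v\cdot\nabla\bar{\mathbf v},\bar{\mathbf v})=0$, we have

$$
\int_\Omega\mathbf v\otimes\mathbf v:\mathbb D\bar{\mathbf v}=(\bar{\mathbf v}\cdot\nabla\bar{\mathbf v},\mathbf w)+\int_\Omega\mathbb D\bar{\mathbf v}:\mathbf w\otimes\mathbf w .
$$

Using the definition of $\mathbf f$, we obtain for all $t$

$$
\tfrac12\|\mathbf w(t)\|_2^2\le X(t):=\tfrac12\|\mathbf w(0)\|_2^2-\int_0^t\!\!\int_\Omega\Bigl((\mathbb S-\bar{\mathbb S}):\mathbb D\mathbf w+\mathbb D\bar{\mathbf v}:\mathbf w\otimes\mathbf w+\mathbf f\cdot\mathbf w\Bigr). \tag{3.12}
$$

The function $X$ is absolutely continuous.

Let $\widetilde{\mathbb D}=\bar d\,\mathbb E$ in $\mathcal L$, and $\widetilde{\mathbb D}=\mathbb D\bar{\mathbf v}$ elsewhere. The pair $(\bar{\mathbb S},\widetilde{\mathbb D})$ satisfies the constitutive relation exactly. By monotonicity, the relative dissipation

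$$
\xi=(\mathbb S-\bar{\mathbb S}):(\mathbb D\mathbf v-\widetilde{\mathbb D})
$$

is nonnegative. Proposition 3.4(d) gives

$$
(\mathbb S-\bar{\mathbb S}):\mathbb D\mathbf w\ge\xi-C\epsilon^N(1+|\mathbb S|). \tag{3.13}
$$

Also $\delta|\mathbb S|\le\mathbb S:\mathbb D\mathbf v$, so (3.2) implies

$$
\int_Q|\mathbb S|\le C. \tag{3.14}
$$

**Step 2. What the dissipation controls.** Write $d=|\mathbb D\mathbf v|$ and $\sigma=\sigma(d)$. Outside $\mathcal L$, either $\mathbb S=0$ or $d>\delta\ge2|\mathbb D\bar{\mathbf v}|$. Therefore

$$
\xi\ge\tfrac12\sigma d\ge\tfrac12\delta|\mathbb S|\qquad\text{in }Q\setminus\mathcal L. \tag{3.15}
$$

In $\mathcal L$, write $\mathbb D\mathbf v=d\,\widehat{\mathbb D}$ with $|\widehat{\mathbb D}|=1$, and put $\vartheta=1-\widehat{\mathbb D}:\mathbb E=\frac12|\widehat{\mathbb D}-\mathbb E|^2$. Then

$$
\xi=(\sigma-\bar\sigma)(d-\bar d)+(\sigma\bar d+\bar\sigma d)\,\vartheta,\qquad
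\mathbb E:(\mathbb D\mathbf v-\widetilde{\mathbb D})=d-\bar d-d\,\vartheta. \tag{3.16}
$$

Both terms in $\xi$ are nonnegative. If $\delta<d<2\delta$, then (σ1) shows that the first is at least $\Lambda\delta^{-1}(d-\bar d)^2$. For all other $d$ it is at least $\bar\sigma|d-\bar d|$. Indeed, $\sigma=0$ when $d\le\delta$, and $\sigma\ge\Lambda\ge2\bar\sigma$ when $d\ge2\delta$. Taking $g_2=(d-\bar d)\mathbf 1_{\{\delta<d<2\delta\}}$, we obtain a splitting

$$
\mathbb E:(\mathbb D\mathbf v-\widetilde{\mathbb D})=g_1+g_2,\qquad
\bar\sigma\,|g_1|+\frac\Lambda\delta\,g_2^2\le\xi\qquad\text{in }\mathcal L. \tag{3.17}
$$

If $d\ge2\delta$ in $\mathcal L$, then $\sigma-\bar\sigma\ge\sigma/2$ and $d-\bar d\ge d/4$. Together with (3.15) and (σ2), this gives

$$
\xi\ge\tfrac18\sigma d\ge\tfrac1{16}\Lambda\,\delta^{1-q}d^q\qquad\text{wherever }d\ge2\delta. \tag{3.18}
$$

**Step 3. Rigidity of the layer.** Fix $t>0$ with $\mathbf w(t)\in W^{1,r}_{0,\operatorname{div}}$, and let $\mathcal L_t$ be the layer at that time. The tensor $\mathbb E$ is symmetric, traceless and of unit norm. Hence

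$$
\mathbb E=\tfrac1{\sqrt2}(\mathbb I-2\,\mathbf e\otimes\mathbf e) \tag{3.19}
$$

for a unit vector $\mathbf e$. By Proposition 3.4(c), we can choose $\mathbf e$ smooth, with

$$
\mathbf e=\tfrac1{\sqrt2}(\mathbf n-\boldsymbol\tau)+O(\epsilon),\qquad|\nabla\mathbf e|\le C,\qquad\mathbf e\cdot\nabla\rho=-\tfrac1{\sqrt2}+O(\epsilon).
$$

Let $\zeta=\mathbf w\cdot\mathbf e$. By (3.19) and (3.11), the production of energy in the layer involves only this component:

$$
-\mathbb D\bar{\mathbf v}:\mathbf w\otimes\mathbf w=\frac{|\mathbb D\bar{\mathbf v}|}{\sqrt2}\bigl(2\zeta^2-|\mathbf w|^2\bigr)\le\frac\delta{\sqrt2}\,\zeta^2+C|\mathbf w|^2. \tag{3.20}
$$

Since $\mathbb D\mathbf w$ is traceless, (3.19) also gives $\mathbb E:\mathbb D\mathbf w=-\sqrt2\,\mathbf e\cdot(\mathbb D\mathbf w)\mathbf e$. By (3.17) and Proposition 3.4(d),

$$
\mathbf e\cdot\nabla\zeta=\mathbf e\cdot(\mathbb D\mathbf w)\mathbf e+\mathbf w\cdot(\mathbf e\cdot\nabla)\mathbf e=-\tfrac1{\sqrt2}(g_1+g_2)+O(|\mathbf w|+\epsilon^N). \tag{3.21}
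$$

For $\lambda>0$ put $\mu=\min\{|\zeta|,\lambda\}$ and $\Phi(\zeta)=|\zeta|\mu$. The function $\Phi$ is Lipschitz and piecewise smooth, with $|\Phi'(\zeta)|\le2\mu$ and $\mu^2\le\Phi(\zeta)\le|\mathbf w|^2$. The field $\rho\,\Phi(\zeta)\,\mathbf e$ belongs to $W^{1,1}(\mathcal L_t)$. Its trace vanishes, because $\zeta=0$ on the wall and $\rho=0$ at the edge. Therefore

$$
0=\int_{\mathcal L_t}\Phi(\zeta)\,\mathbf e\cdot\nabla\rho+\rho\,\Phi(\zeta)\operatorname{div}\mathbf e+\rho\,\Phi'(\zeta)\,\mathbf e\cdot\nabla\zeta .
$$

Inserting (3.21) and using $\rho\le C\epsilon$, we find

$$
\int_{\mathcal L_t}\Phi(\zeta)\le2\int_{\mathcal L_t}\rho\,\mu\,(|g_1|+|g_2|)+C\epsilon\bigl(\|\mathbf w\|_2^2+\epsilon^{2N}\bigr).
$$

Now $\mu\le\lambda$, and $2\rho\mu|g_2|\le\frac12\Phi(\zeta)+2\rho^2g_2^2$. We arrive at the Hardy-type inequality

$$
\int_{\mathcal L_t}\Phi(\zeta)\le4\lambda\int_{\mathcal L_t}\rho\,|g_1|+4\int_{\mathcal L_t}\rho^2g_2^2+C\epsilon\bigl(\|\mathbf w\|_2^2+\epsilon^{2N}\bigr). \tag{3.22}
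$$

Choose

$$
\eta=\frac{a_*}{80},\qquad\lambda=\frac{20\eta}\delta .
$$

From $a_*\rho\le\bar\sigma$, $\rho\le\epsilon(U_*+C\epsilon)$ and $\Lambda\ge2U_*^2$ we get

$$
\frac\delta{\sqrt2}\,4\lambda\rho\le\frac{\bar\sigma}{\sqrt2}\le\frac34\,\bar\sigma,\qquad
\frac\delta{\sqrt2}\,4\rho^2\le\frac{\sqrt2\,(U_*+C\epsilon)^2}\delta\le\frac34\,\frac\Lambda\delta .
$$

Thus (3.22) and (3.17) yield

$$
\frac\delta{\sqrt2}\int_{\mathcal L_t}\Phi(\zeta)\le\frac34\int_\Omega\xi+C\|\mathbf w\|_2^2+C\epsilon^{2N}. \tag{3.23}
$$

**Step 4. Large values of the disturbance.** Assume in addition that, at the time under consideration,

$$
\|\mathbf w\|_2\le\eta^2\delta^{-3}. \tag{3.24}
$$

Put $d^\sharp=d\,\mathbf 1_{\{d\ge2\delta\}}$, so that $|\mathbb D\mathbf w|\le4\delta+d^\sharp$. Extend $\mathbf w$ and $d^\sharp$ by zero, and apply Lemma A.2 with $\ell=\eta\delta^{-2}$. Since the kernel $K$ of that lemma has integral $2\ell$,

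$$
|\mathbf w|\le\frac2\ell\|\mathbf w\|_2+8\delta\ell+K*d^\sharp\le\frac\lambda2+K*d^\sharp .
$$

Hence $|\mathbf w|\le2K*d^\sharp$ on the set $\{|\mathbf w|>\lambda\}$.

Define $\alpha\in[1,2)$ by $1/\alpha+1/q=3/2$. Then $\|K\|_\alpha=C\ell^{2-2/q}$. Young's convolution inequality, (3.24) and (3.18) give

$$
\begin{aligned}
\int_{\{|\mathbf w|>\lambda\}}|\mathbf w|^2
&\le\|\mathbf w\|_2^{2-q}\,\|2K*d^\sharp\|_2^q\\
&\le C\,\delta^{-3(2-q)}\,\delta^{-4(q-1)}\,\frac{\delta^{q-1}}\Lambda\int_\Omega\xi\le C\delta^{-3}\int_\Omega\xi .
\end{aligned} \tag{3.25}
$$

We have $\zeta^2\le\Phi(\zeta)+|\mathbf w|^2\mathbf 1_{\{|\mathbf w|>\lambda\}}$. We combine (3.20), (3.23) and (3.25), and use Proposition 3.4(b) outside the layer. For large $\delta$ the result is that (3.24) implies

$$
-\int_\Omega\mathbb D\bar{\mathbf v}:\mathbf w\otimes\mathbf w\le\frac78\int_\Omega\xi+C\|\mathbf w\|_2^2+C\epsilon^{2N}. \tag{3.26}
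$$

**Step 5. Conclusion.** Take $c<\eta^2$. Let $[0,t_*]\subset[0,T]$ be the largest interval on which $X\le\frac12\eta^4\delta^{-6}$. By (3.12), condition (3.24) holds on this interval. From (3.12), (3.13), (3.26) and the bound on $\mathbf f$ we obtain

$$
X'+\frac18\int_\Omega\xi\le CX+C\epsilon^N\bigl(1+\|\mathbb S\|_1\bigr)\qquad\text{a.e. in }(0,t_*).
$$

Gronwall's lemma and (3.14) then give

$$
\sup_{[0,t_*]}X+\int_0^{t_*}\!\!\int_\Omega\xi\le C\mathcal R\le C\bigl(c^2\delta^{-6}+\delta^{-N}\bigr). \tag{3.27}
$$

The constant $C$ is independent of $t_*$ and of $c<\eta^2$. Since $N\ge7$, we can choose $c$ small and $\delta_0$ large so that the right-hand side is at most $\frac14\eta^4\delta^{-6}$. By continuity of $X$, we must have $t_*=T$. Now (3.5) follows from (3.12), (3.15) and (3.27).

It remains to prove (3.6). In $\mathcal L$ we have

$$
\mathbb S-\bar{\mathbb S}=(\sigma-\bar\sigma)\mathbb E+\sigma(\widehat{\mathbb D}-\mathbb E).
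$$

If $d\le2\delta$, then (σ1) and (3.16) give $|\sigma-\bar\sigma|^2\le C\Lambda\xi/\delta$ and $2\sigma^2\vartheta\le2\sigma\xi/\bar d\le C\Lambda\xi/\delta$. If $d\ge2\delta$, then (3.18) gives $|\mathbb S-\bar{\mathbb S}|\le2\sigma\le8\xi/\delta$. Together with (3.15), this shows that

$$
|\mathbb S-\bar{\mathbb S}|\le C(\Lambda\xi/\delta)^{1/2}+C\xi/\delta\qquad\text{a.e. in }Q .
$$

Integrating and using (3.27) proves (3.6). ∎

## 4. Concluding remarks

For planar flows under a favorable pressure gradient, activated Euler fluids admit a complete boundary layer theory. The layer has a sharp edge at distance $\epsilon U$ from the wall, a linear velocity profile, and a shear stress that grows linearly from zero at the edge to $\epsilon aU$ at the wall, all to leading order. Outside the layer, the stress is negligible to every order. Although the shear in the layer is of size $\delta$, the constant in the stability estimate (3.5) does not depend on $\delta$. The proof needs no regularity of the weak solution beyond finite energy and dissipation.

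The result has three limitations. First, it is planar: the representation (3.19) is special to two dimensions. Second, condition (F) requires a force with nonzero circulation along each wall, since $\oint a\,ds=\oint\mathbf b\cdot\boldsymbol\tau\,ds$. It therefore excludes unforced flows in a fixed container, stagnation points at positive times, and adverse pressure gradients. Third, the argument uses the activation threshold in an essential way and gives no information about the Navier–Stokes fluid. What happens after $a$ changes sign, where one expects the layer to unload and the flow near the wall to reverse, remains open.

## Appendix A. Auxiliary tools

The first lemma is standard. We include the short proof because of the inhomogeneous boundary condition.

**Lemma A.1 (Linearized Euler equations).** *Let $\mathbf g$ be smooth on $\overline Q$. Let $\beta$ be smooth on $[0,T]\times\partial\Omega$, with $\beta=0$ at $t=0$. There are smooth $\mathbf z,\varpi$ such that*

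$$
\partial_t\mathbf z+\mathbf u\cdot\nabla\mathbf z+\mathbf z\cdot\nabla\mathbf u+\nabla\varpi=\mathbf g,\qquad\operatorname{div}\mathbf z=0,\qquad\mathbf z\cdot\mathbf n=-\partial_s\beta\ \text{ on }\partial\Omega,\qquad\mathbf z(0)=\mathbf 0 .
$$

*Each derivative of the solution is bounded in terms of finitely many derivatives of $\mathbf g$ and $\beta$.*

*Proof.* Subtracting $\operatorname{Curl}(\chi\beta)$ reduces the problem to the case $\beta=0$. Let $\mathcal P$ be the Helmholtz projection and $\mathcal P^\perp=I-\mathcal P$. Both are bounded on every $H^m(\Omega)$. Consider

$$
\partial_t\mathbf z+\mathbf u\cdot\nabla\mathbf z+\mathcal P(\mathbf z\cdot\nabla\mathbf u)-\mathcal P^\perp\bigl((\mathcal P\mathbf z)\cdot\nabla\mathbf u\bigr)=\mathcal P\mathbf g,\qquad\mathbf z(0)=\mathbf 0 .
$$

This is transport along a smooth field tangent to the wall, perturbed by an operator that is bounded on every $H^m$. Picard iteration gives a solution with the stated bounds, and the equation gives its regularity in time.

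The commutator $\mathbf u\cdot\nabla\mathcal P\mathbf z-(\mathcal P\mathbf z)\cdot\nabla\mathbf u$ is solenoidal and tangent to the wall, so $\mathcal P^\perp$ annihilates it. Hence $\mathbf z^\perp=\mathcal P^\perp\mathbf z$ satisfies

$$
\partial_t\mathbf z^\perp+\mathcal P^\perp(\mathbf u\cdot\nabla\mathbf z^\perp)=\mathbf 0 .
$$

Testing with $\mathbf z^\perp$ shows that $\mathbf z^\perp=\mathbf 0$. Applying $\mathcal P$ to the equation for $\mathbf z$ now gives the assertion, with $\varpi$ normalized to have zero mean. ∎

The second lemma is a variant of the representation formulas used for functions of bounded deformation (see [1]).

**Lemma A.2.** *Let $\mathbf w\in W^{1,1}\cap L^2$ on the plane or on the cylinder, and let $\ell>0$, with $\ell<L/2$ in the latter case. Put $K(x)=(\pi|x|)^{-1}\mathbf 1_{\{|x|<\ell\}}$. Then*

$$
|\mathbf w|\le\frac2\ell\|\mathbf w\|_2+K*|\mathbb D\mathbf w|\qquad\text{almost everywhere.}
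$$

*Proof.* By density we may assume that $\mathbf w$ is smooth. For a unit vector $\boldsymbol\omega$ and $0<\varrho<\ell$,

$$
\mathbf w(x)\cdot\boldsymbol\omega=\mathbf w(x+\varrho\boldsymbol\omega)\cdot\boldsymbol\omega-\int_0^\varrho\boldsymbol\omega\cdot\mathbb D\mathbf w(x+\varrho'\boldsymbol\omega)\,\boldsymbol\omega\,d\varrho' .
$$

Multiply by $2\boldsymbol\omega$ and average over the unit circle, on which $2\boldsymbol\omega\otimes\boldsymbol\omega$ has mean $\mathbb I$. Then average in $\varrho$ with the weight $2\varrho/\ell^2$. This gives

$$
|\mathbf w(x)|\le\frac2{\pi\ell^2}\int_{B_\ell(x)}|\mathbf w|+(K*|\mathbb D\mathbf w|)(x),
$$

and the Cauchy–Schwarz inequality finishes the proof. ∎

## Appendix B. Properties of the flow curves

**Lemma B.1.** *The relations* (2.2)–(2.3) *satisfy* (σ1)–(σ3), *and*

$$
\tfrac12\nu\delta\,\mathcal S(\delta)\le\Lambda\le2\nu\delta\,\mathcal S(\delta).
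$$

*Proof.* For each function in (2.3), differentiation gives

$$
\frac{d\,\mathcal S'(d)}{\mathcal S(d)}\ge q-2>-1,\qquad|d^k\mathcal S^{(k)}(d)|\le C(k,r)\,\mathcal S(d).
$$

In particular, $\mathcal S(d)\ge\mathcal S(\delta)(d/\delta)^{q-2}$ for $d\ge\delta$, and $\mathcal S(d)\le C\mathcal S(\delta)$ on $[\delta,2\delta]$. For $d\geq\delta$,

$$
\sigma'(d)=2\nu\,\mathcal S(d)\Bigl(1+\frac{d-\delta}d\cdot\frac{d\,\mathcal S'(d)}{\mathcal S(d)}\Bigr)>0 .
$$

On $[\delta,2\delta]$ this is at least $\nu\mathcal S(d)\ge\frac12\nu\mathcal S(\delta)$, and at $d=\delta$ it equals $2\nu\mathcal S(\delta)$. This proves the bounds on $\Lambda$.

The function $F(\theta)=\sigma(\delta(1+\theta))/\Lambda$ thus satisfies $F(0)=0$, $F'\ge1$ and $|F^{(k)}|\le C(k,r)$ on $[0,1]$. This gives (σ1), and it gives (σ3) with $\Gamma=F^{-1}$. Finally, for $d\ge2\delta$ we have $\sigma(d)\ge\Lambda F(1)\ge\Lambda$ and

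$$
\sigma(d)\ge\nu d\,\mathcal S(\delta)(d/\delta)^{q-2}\ge\tfrac12\Lambda(d/\delta)^{q-1},
$$

which is (σ2). ∎
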